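\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hchi}{\widehat{\chi}}

\title{Hirzebruch--Jung strings of arbitrary type and toric surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
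Li and Ning proved that three disjoint symplectic Hirzebruch--Jung strings of total length $b_2^-$ lie in a toric boundary if they have the self-intersection numbers of the resolution of some $\CP(a,b,c)$ and satisfy an area condition. We remove the assumption on the self-intersection numbers. If each string contains a sphere of square at most $-3$, the strings lie in a toric boundary exactly when the orbifold canonical class has negative area. With no assumption on areas, and for $b_2^+=1$, they have the homology classes of part of a toric boundary unless the canonical class splits integrally along them. Strings of $(-2)$-spheres are a real exception, and are governed by a sharp volume inequality. As an application, a $\Q$-homology projective plane with simply connected smooth locus and three singular points, all cyclic and none Du Val, is a weighted projective plane.
\end{abstract}

\tableofcontents

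\section{Introduction}

\subsection{Background}

Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with canonical class $K$. A \emph{symplectic divisor} in $X$ is a finite union of closed embedded symplectic surfaces that meet $\omega$-orthogonally. Li and Ning \cite{LN25,LN} have studied how far a divisor $D$ with $[\omega]\cdot(K+[D])<0$ determines the pair $(X,D)$. The basic disconnected examples are made of \emph{Hirzebruch--Jung strings} (HJ strings), that is, linear chains of spheres of square at most $-2$.

Following \cite{LN}, a disjoint union $D$ of HJ strings is \emph{full} if its number $l(D)$ of spheres equals $b_2^-(X)$. It is \emph{sub-toric} if it lies in the boundary divisor of a toric structure on $(X,\omega)$. The minimal resolution of $\CP(a,b,c)$, for pairwise coprime $a,b,c\geq2$, contains a full sub-toric union of three strings. A divisor with the same self-intersection numbers is \emph{of $(a,b,c)$-type}.

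\begin{theorem}[{\cite[Theorem 1.6]{LN}}]\label{thm:LN}
A full union of three HJ strings of $(a,b,c)$-type is sub-toric if and only if it is gap-admissible.
\end{theorem}

Gap-admissibility is a strengthening of $[\omega]\cdot(K+[D])<0$, in which the right-hand side is lowered by the areas of certain exceptional classes. Like the algebraic theorem of Daigle--Russell \cite{DR}, Theorem \ref{thm:LN} assumes that the three strings already have the shape found on a toric surface. Our main purpose is to show that this shape need not be assumed. Apart from explicit exceptions it is forced by fullness, whatever the symplectic areas are.

\subsection{Strings and the canonical class}

Let $D=\st_1\cup\dots\cup\st_k$ be a disjoint union of HJ strings. If the spheres of $\st_i$ have squares $-b_1,\dots,-b_\ell$, write the negative continued fraction $[b_1,\dots,b_\ell]$ as $r_i/q_i$ in lowest terms. Let $0<q_i'<r_i$ be the inverse of $q_i$ modulo $r_i$. We call $\st_i$ a \emph{$(-2)$-string} if every $b_j$ equals $2$.

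Put $\Lambda=H_2(X;\Z)/\mathrm{torsion}$, and identify homology with cohomology. For $I\subseteq\{1,\dots,k\}$, let $R_I\subseteq\Lambda$ be spanned by the spheres of the strings $\st_i$ with $i\in I$. Let $K_I\in R_I\otimes\Q$ be the orthogonal projection of $K$. We write $R$ for the span of all spheres of $D$, and $\overline A$ for the projection of a class $A$ to $R^\perp\otimes\Q$. Thus $\Kb$ is the canonical class of the orbifold obtained by contracting $D$. It is the sum of $K$ and a combination of the spheres of $D$ with coefficients in $[0,1)$, so
\begin{equation}\label{eq:weaker}
\text{gap-admissible}\ \Longrightarrow\ [\omega]\cdot(K+[D])<0\ \Longrightarrow\ [\omega]\cdot\Kb<0 .
\end{equation}

\begin{definition}
The divisor $D$ is
\begin{itemize}[nosep]
\item \emph{split}, if $K_I\in\Lambda$ for some nonempty proper subset $I$ of $\{1,\dots,k\}$;
\item \emph{homologically toric}, if $k=3$ and there are $N_1,N_2,N_3\in\Lambda$ with sum $-K-[D]$ and the following property. For suitable orientations of the strings, consecutive classes in the cyclic sequence $\st_1,N_3,\st_2,N_1,\st_3,N_2$ have product $1$, and all other pairs of distinct members have product $0$.
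\end{itemize}
\end{definition}

Suppose that $b_2^+(X)=1$ and $D$ is full. Then a homologically toric $D$ has the same lattice data as the exceptional divisor of the minimal resolution of a toric surface of Picard rank one (Lemma \ref{lem:model}).

\subsection{Main results}

The following is our main theorem.

\begin{theorem}\label{thm:main}
Suppose that $b_2^+(X)=1$. Let $D\subseteq(X,\omega)$ be a full union of $k\geq3$ HJ strings, none of which is a $(-2)$-string. Then $D$ is homologically toric if and only if it is not split. This is the case under any one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $[\omega]\cdot\Kb<0$;
\item $H_1(X\setminus D;\Z)=0$;
\item $\sum_{i\in I}(q_i+q_i'+2)/r_i\notin\Z$ for every nonempty proper subset $I$.
\end{enumerate}
In case \textup{(a)}, $D$ is sub-toric. In case \textup{(b)}, $D$ is of $(r_1,r_2,r_3)$-type.
\end{theorem}

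Condition (c) involves only the self-intersection numbers. In (b) and (c) the manifold is not assumed to be rational, and $\Kb$ may have either sign. The passage from homology to geometry depends only on this sign, and the sign is forced once $D$ is long enough.

\begin{theorem}\label{thm:sign}
Suppose that $b_2^+(X)=1$ and that $D$ is full and homologically toric. If $[\omega]\cdot\Kb<0$, then $D$ is sub-toric. Otherwise $l(D)\leq11$ and $[\omega]\cdot(4K+[D])>0$, and $(X,\omega)$ is minimal if $l(D)\leq 9$.
\end{theorem}

Theorem \ref{thm:main} fails if a single $(-2)$-string is allowed (Example \ref{ex:duval}). In that case one numerical equation takes the place of the type assumption.

\begin{theorem}\label{thm:volume}
Suppose that $b_2^+(X)=1$, and let $D$ be a full union of three HJ strings. Assume that $[\omega]\cdot\Kb<0$, or that any two of the strings span a primitive sublattice of $\Lambda$. Then
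\begin{equation}\label{eq:volume}
\Kb^2\leq\frac{(r_1+r_2+r_3)^2}{r_1r_2r_3},
\end{equation}
with equality if and only if $D$ is homologically toric.
\end{theorem}

Together, these results give a criterion that applies to every triple of strings.

\begin{corollary}\label{cor:criterion}
Let $D$ be a full union of three HJ strings in a closed symplectic $4$-manifold. Let $(*)$ be the condition that $D$ has no $(-2)$-string or that equality holds in \eqref{eq:volume}.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $D$ is sub-toric if and only if $(*)$ holds and $[\omega]\cdot\Kb<0$.
\item If $b_2^+(X)=1$ and $l(D)\geq12$, then $D$ is sub-toric if and only if $(*)$ holds and any two strings span a primitive sublattice.
\end{enumerate}
\end{corollary}

When $[\omega]\cdot\Kb<0$, the manifold is rational and $\Kb^2$ is determined by the self-intersection numbers. A divisor of $(a,b,c)$-type then satisfies $(*)$. So by \eqref{eq:weaker}, part (1) contains the implication from gap-admissible to sub-toric in Theorem \ref{thm:LN}.

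We give two applications. Jo--Park--Park \cite{JPP} proved that a $\Q$-homology projective plane with quotient singularities and simply connected smooth locus has at most three singular points. They proposed classifying the possible singularities as the next task. We settle the case of three cyclic points, none of them Du Val.

\begin{corollary}\label{cor:algebraic}
Let $Y$ be a normal complex projective surface with $b_2(Y)=1$ and $H_1(Y_{\mathrm{reg}};\Z)=0$. Suppose that $Y$ has at least three singular points, and that all its singular points are cyclic quotient singularities and not Du Val. Then $Y$ is a weighted projective plane.
\end{corollary}

Rank one log del Pezzo surfaces are classified in \cite{KeM,Lacini}. We do not use that classification, and we make no assumption on $K_Y$. Rank one surfaces with three cyclic singular points and ample canonical class do exist \cite{HK}.

Next, let $M$ be a symplectic $\Q$-homology $\CP^2$ whose canonical class has positive area. Chen \cite{Chen} proved that a pseudofree symplectic action of odd prime order $p$ on $M$ has $p\in\{3,5,7,11,13,19\}$.

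\begin{corollary}\label{cor:actions}
The orders $p=13$ and $p=19$ do not occur.
\end{corollary}

\begin{remark}\label{rmk:open}
Two questions remain open. First, the second alternative of Theorem \ref{thm:sign} occurs with $l(D)=9$ (Example \ref{ex:keum}), but we do not know whether it occurs with $l(D)\in\{10,11\}$, or for any divisor of $(a,b,c)$-type. Unless $r_1=r_2=r_3$, an example would have $\Kb^2>3\sum1/r_i$. This would violate the symplectic form of the orbifold Bogomolov--Miyaoka--Yau inequality, which is posed as a question in \cite{JP}. Second, we do not know whether a divisor as in Theorem \ref{thm:main} can actually be split.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts on strings and on pseudoholomorphic curves. Section \ref{sec:model} attaches a toric surface to a homologically toric divisor and proves the ``only if'' statements.

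\medskip\noindent
Section \ref{sec:strings} proves Theorems \ref{thm:main} and \ref{thm:sign}. We replace the strings by their dual plumbings and apply Donaldson's theorem while keeping track of the canonical class. This idea is due to Jo--Park--Park \cite{JPP}, and Jo--Park \cite{JP} use a symplectic variant for rational double points. Counting the vectors that meet each coordinate goes back to Lisca \cite{Lisca}. The new step is to treat the class $-K-[D]$ as one more vector in this count. Its coordinates then arrange themselves into three paths, and these paths give the classes $N_i$.

\medskip\noindent
Section \ref{sec:volume} proves Theorem \ref{thm:volume}, by an argument in the spirit of Kobayashi--Ochiai \cite{KO}. Section \ref{sec:applications} contains the corollaries and examples.

\section{Preliminaries on full divisors}\label{sec:prelim}

From now on $D$ is a full union of $k\geq3$ HJ strings, and $n=l(D)$. A sphere and its class are denoted by the same letter. The dual of a lattice is viewed inside its rational span.

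\subsection{The lattice of a string}

Consider one string $\st_i=S_1\cup\dots\cup S_\ell$, and drop the index $i$ from $r_i,q_i,q_i'$. The lattice $R_i$ is negative definite. Each dual basis vector $S_j^*$ is a combination of $S_1,\dots,S_\ell$ with negative coefficients, and Cramer's rule gives
\begin{equation}\label{eq:dualS}
(S_1^*)^2=-\frac qr,\qquad (S_\ell^*)^2=-\frac{q'}r,\qquad S_1^*\cdot S_\ell^*=-\frac1r .
\end{equation}
The group $R_i^*/R_i$ is cyclic of order $r$. It is generated by $S_1^*$, and $S_\ell^*\equiv q'S_1^*$ in it. By adjunction,
\begin{equation}\label{eq:Ki}
K_i=\sum_j(b_j-2)S_j^*=-[\st_i]-S_1^*-S_\ell^*,\qquad
K_i^2=2-\sum_j(b_j-2)-\frac{q+q'+2}{r}.
\end{equation}
The two expressions for $K_i$ show that its coefficients in the basis $S_j$ lie in $(-1,0]$. They all vanish exactly when $\st_i$ is a $(-2)$-string.

\begin{lemma}\label{lem:rational}
If $[\omega]\cdot\Kb<0$, then $X$ is rational.
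\end{lemma}

\begin{proof}
We have $[\omega]\cdot K\leq[\omega]\cdot\Kb<0$, so $X$ is rational or ruled \cite{Liu,OO}. On an irrational ruled manifold the fiber class has square zero and is orthogonal to every sphere. But $R^\perp$ is positive definite, because $D$ is full.
\end{proof}

For the rest of Sections \ref{sec:prelim}--\ref{sec:volume} we assume $b_2^+(X)=1$. Then $R^\perp$ has rank one and
\begin{equation}\label{eq:K2}
K^2=2e(X)+3\sigma(X)=9-n-4b_1(X).
\end{equation}

\subsection{Effective classes}

Put $\chi(A)=1+\frac12(A^2-K\cdot A)$. Call $A\in\Lambda$ \emph{effective} if, for every $\omega$-compatible $J$, it is a possibly empty sum of classes of irreducible $J$-holomorphic curves. Exceptional classes, meaning classes of embedded symplectic $(-1)$-spheres, are effective. The wall crossing formula, the symmetry of the Seiberg--Witten invariants and Taubes' theorem give the following.

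\begin{theorem}[\cite{KM,LL,Taubes}]\label{thm:SW}
If $b_1(X)=0$ and $\chi(A)\geq1$, then $A$ or $K-A$ is effective.
\end{theorem}

\begin{lemma}\label{lem:degree}
If $A$ is effective, then $[\omega]\cdot\overline A\geq0$. Equality holds only if $A$ is a nonnegative integral combination of the spheres of $D$.
\end{lemma}

\begin{proof}
Choose a compatible $J$ making $D$ holomorphic. An irreducible curve $C\not\subseteq D$ meets each sphere $S$ of $D$ nonnegatively. Hence $\overline C=C-\sum_S(C\cdot S)S^*$ is the sum of $C$ and a nonnegative combination of these spheres, and has positive area.
\end{proof}

We also use the following two results. The first is a special case of \cite[Theorem 1.2.7]{MO}; the nonvanishing of the Gromov invariant needed there is recalled in \cite[Section 2.1]{MO}.

\begin{theorem}[\cite{MO}]\label{thm:MO}
Let $D'$ be a symplectic divisor in a rational manifold. Let $A$ be a primitive class of positive area with $A^2+K\cdot A=-2$ that pairs nonnegatively with every component of $D'$. Suppose that $A$ is exceptional, or that $A^2\geq0$ and $A$ pairs nonnegatively with all exceptional classes. Then $A$ is represented by an embedded $J$-holomorphic sphere, for some tame $J$ making $D'$ holomorphic.
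\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{LMN}}]\label{thm:LMN}
A symplectic divisor that is a cycle of $b_2(X)+2$ spheres of total class $-K$ is the boundary divisor of a toric structure on $(X,\omega)$.
\end{theorem}

\section{Toric models of homologically toric divisors}\label{sec:model}

The cyclic sequence in the definition of a homologically toric divisor is a toric system in the sense of Hille--Perling \cite{HP}. The next lemma is their construction, adapted to our setting.

\begin{lemma}\label{lem:model}
Let $D$ be homologically toric. Then $b_1(X)=0$. Moreover, there are a smooth projective toric surface $X_0$ and an isometry $\Lambda\cong H_2(X_0;\Z)$ that takes the spheres of $D$ and $N_1,N_2,N_3$ to the boundary curves, and $K$ to $K_{X_0}$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_{n+3}$ be the cyclic sequence. The kernel of its Gram matrix consists of the $(n+3)$-periodic solutions of
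\[
y_{j-1}+B_j^2\,y_j+y_{j+1}=0.
\]
This kernel has dimension at least $2$, since $\Lambda$ has rank $n+1$. So every solution is periodic, and the Gram matrix has rank $n+1$.

Starting the same recursion from the standard basis of $\Z^2$ gives a periodic sequence $\rho_j$ with $\det(\rho_j,\rho_{j+1})=1$. If it winds $\nu\geq1$ times around the origin, then $\sum(B_j^2+3)=12\nu$ by \cite{HM}. Therefore $K^2=(\sum B_j)^2=12\nu-n-3$. Comparing with \eqref{eq:K2} gives $\nu=1$ and $b_1(X)=0$.

Thus the $\rho_j$ are the rays of a smooth complete fan. Its toric surface $X_0$ has boundary curves with the same Gram matrix as the $B_j$. The span of the $B_j$ is therefore isometric to $H_2(X_0;\Z)$. Being unimodular of rank $n+1$, it is all of $\Lambda$.
\end{proof}

Whenever $k=3$ we write
\[
s=r_1+r_2+r_3,\qquad \Delta=r_1r_2r_3.
\]
Let $D$ be homologically toric. For $\{i,j,j'\}=\{1,2,3\}$, the equation $N_j\cdot N_{j'}=0$ and \eqref{eq:dualS} give $\overline N_j\cdot\overline N_{j'}=1/r_i$. So there is $h\in R^\perp\otimes\Q$ with
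\begin{equation}\label{eq:h}
h^2=1/\Delta,\qquad \overline N_i=r_ih,\qquad \Kb=-sh.
\end{equation}
Define the \emph{degree} $\delta(A)$ by $\overline A=\delta(A)h$.

\begin{lemma}\label{lem:toricfacts}
Let $D$ be homologically toric.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Each $N_i$ has $N_i^2\geq-1$ and $\chi(N_i)=N_i^2+2\geq1$. Some $N_i$ has square $-1$.
\item If $\chi(A)\geq1$ and $\delta(A)>-s$, then $A$ is the class of an effective divisor on $X_0$, and $\delta(A)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $-N_i^2-2=K\cdot N_i\leq\Kb\cdot N_i<0$. The classes $N_1$ and $N_2$ are orthogonal and not proportional. In a lattice of signature $(1,n)$ they cannot both have nonnegative square.

(2) The class $h$ pairs nonnegatively with all boundary curves, so it is nef on $X_0$. By Riemann--Roch, $A$ or $K-A$ has a section on $X_0$. The second is impossible because $\delta(K-A)<0$.
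\end{proof}

The next proposition contains all the ``only if'' statements of the introduction.

\begin{proposition}\label{prop:onlyif}
If $D$ is sub-toric, then it is homologically toric and $[\omega]\cdot\Kb<0$. If $D$ is homologically toric, then equality holds in \eqref{eq:volume} and any two strings span a primitive sublattice. If in addition it has no $(-2)$-string, then it is not split.
\end{proposition}

\begin{proof}
A toric boundary of $X$ is a cycle of $n+3$ spheres. If it contains $D$, then $k=3$ and the three remaining spheres separate the strings. Their classes are the $N_i$. As in Lemma \ref{lem:degree}, each $\overline N_i$ has positive area, and hence so does $-\Kb$.

Now let $D$ be homologically toric. Equality in \eqref{eq:volume} follows from \eqref{eq:h}. Removing two adjacent curves from the boundary of $X_0$ leaves a basis of $H_2(X_0;\Z)$. So $R_I$ is primitive for every proper subset $I$. If $K_I\in\Lambda$, then $K_I\in R_I$, and its coefficients in $(-1,0]$ must vanish.
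\end{proof}

\section{Hirzebruch--Jung strings of arbitrary type}\label{sec:strings}

\subsection{The dual plumbing}

For a string with $r/q=[b_1,\dots,b_\ell]$, write $r/(r-q)=[a_1,\dots,a_\mu]$ with all $a_j\geq2$. Riemenschneider's point rule \cite{Rie} gives
\begin{equation}\label{eq:point}
\sum(b_j-2)=\mu-1,\qquad \sum(a_j-2)=\ell-1 .
\end{equation}
The \emph{dual chain} is the positive definite lattice $V_i$ with basis $v_1,\dots,v_\mu$, where $v_j^2=a_j$, $v_j\cdot v_{j+1}=-1$, and all other products vanish. Here
\begin{equation}\label{eq:dualv}
(v_1^*)^2=1-\frac qr,\qquad (v_\mu^*)^2=1-\frac{q'}r,\qquad v_1^*\cdot v_\mu^*=\frac1r,
\end{equation}
and $-v_\mu^*\equiv q'v_1^*$ modulo $V_i$. We call $v_1^*$ and $-v_\mu^*$ the two \emph{terminals} of the chain.

The plumbing of the string is bounded by $-r/q$ surgery on the unknot, and the plumbing with lattice $V_i$ by $r/(r-q)$ surgery. A Rolfsen twist identifies these oriented $3$-manifolds and preserves the homology class of the meridian. On second cohomology it induces, after changing the sign of all $v_j$ if necessary, the isomorphism
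\[
\phi\colon R_i^*/R_i\to V_i^*/V_i,\qquad S_1^*\mapsto v_1^*,\quad S_\ell^*\mapsto-v_\mu^*.
\]
Let $V_I=\bigoplus_{i\in I}V_i$. Let $V$ be the sum of all the $V_i$, and let $m$ be its rank. We call the $m$ given basis vectors of $V$ \emph{vertices}.

Let $W$ be the complement of an open plumbing neighborhood of $D$. Glue the dual plumbings to $W$ to obtain a closed smooth $4$-manifold $X^+$. Since $H^1(\partial W;\Z)=0$, an integral class of degree two on $X$ or on $X^+$ is a pair of classes on the two pieces that agree on $\partial W$. So the intersection lattice $\Lambda^+$ of $X^+$ lies in $(R^\perp\otimes\Q)\oplus V^*$, and is described by
\begin{equation}\label{eq:glue}
\alpha+y\in\Lambda^+\iff\alpha+x\in\Lambda
\qquad(\alpha\in R^\perp\otimes\Q,\ x\in R^*,\ y\in V^*,\ \phi[x]=[y]).
\end{equation}
It is positive definite of rank $m+1$. By Donaldson's theorem \cite{Don}, which holds for any fundamental group, it has an orthonormal basis. We fix one, and call its members \emph{coordinates}.

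Put $U=-K-[D]$. By \eqref{eq:Ki}, $U=\overline U+\sum(S_1^*+S_\ell^*)$, with one summand for each string. So by \eqref{eq:glue} the vector
\[
u=\overline U+\sum(v_1^*-v_\mu^*)
\]
lies in $\Lambda^+$. Let $u_I$ be its projection to $V_I\otimes\Q$. Then \eqref{eq:glue} also gives
\begin{equation}\label{eq:split}
u_I\in\Lambda^+\iff K_I\in\Lambda .
\end{equation}
Define the \emph{weight} of a coordinate $e$ by
\[
\wt(e)=(u\cdot e)^2+\sum_{v\text{ vertex}}(v\cdot e)^2 .
\]

\begin{lemma}\label{lem:weights}
Every weight is odd, and $\sum_e(\wt(e)-3)=6-2k-4b_1(X)$.
\end{lemma}

\begin{proof}
Let $c$ be the sum of $u$ and all the vertices. Since $\wt(e)\equiv c\cdot e\pmod2$, the first claim follows if $y^2-c\cdot y$ is even for all $y\in\Lambda^+$. This expression is additive modulo $2$, and it is even when $y$ is a vertex. So we may assume that $y=\alpha+\sum p\,v_1^*$, with one integer $p$ for each string. Then $A=\alpha+\sum p\,S_1^*$ lies in $\Lambda$, and $A^2+K\cdot A$ is even.

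The vectors $c$ and $-K$ have the same projection to $R^\perp\otimes\Q$. By \eqref{eq:dualv} and \eqref{eq:dualS}, a string contributes
\[
p^2\Bigl(1-\frac qr\Bigr)-p\Bigl(2-\frac{q+1}r\Bigr)\ \text{ to }y^2-c\cdot y,
\qquad
-p^2\,\frac qr-p\Bigl(1-\frac{q+1}r\Bigr)\ \text{ to }A^2+K\cdot A .
\]
The difference $p^2-p$ is even, which proves the first claim.

By adjunction $[D]^2+K\cdot[D]=-2k$, and $K\cdot[D]=m-k$ by \eqref{eq:point}. So $U^2=K^2+m-3k$. By \eqref{eq:dualS} and \eqref{eq:dualv}, $u^2=U^2+2k$. Finally $\sum_vv^2=2m+n-k$ by \eqref{eq:point}. With \eqref{eq:K2} we get
\[
\sum_e\wt(e)=u^2+\sum_vv^2=3(m+1)+6-2k-4b_1(X).\qedhere
\]
\end{proof}

Call a coordinate \emph{light} if its weight is $1$. Let $\pi$ be the orthogonal projection that deletes the light coordinates. A light coordinate pairs nontrivially with only one vector among $u$ and the vertices. So $\pi$ preserves the product of any two distinct ones.

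\begin{lemma}\label{lem:light}
Suppose that $D$ is not split, or that $R_I$ is primitive for every proper subset $I$. Then $\pi$ is injective on $V$, there is at most one light coordinate, and $b_1(X)=0$.
\end{lemma}

\begin{proof}
The lattices $\pi V_i$ are mutually orthogonal. So if $\pi$ is not injective on $V$, it is not injective on some $V_i$. The matrix $(\pi v_j\cdot\pi v_{j'+1})_{1\leq j,j'<\mu}$ of this chain is triangular with diagonal entries $-1$. Hence $\pi V_i$ has rank $\mu-1$ and is unimodular. It is then an orthogonal summand of $\Lambda^+$, so it is spanned by coordinates.

A coordinate that pairs nontrivially with $V_i$ is therefore light or lies in $\pi V_i$. In both cases it is orthogonal to all the other chains. So $V_i$ and the sum of the other chains involve disjoint sets of coordinates. Their ranks add up to $m$, and there are only $m+1$ coordinates. Hence $V_I\otimes\Q$ is spanned by coordinates, for $I=\{i\}$ or for its complement.

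It follows that $u_I\in\Lambda^+$, so $D$ is split. Also $V_I$ is not primitive, since its determinant exceeds $1$. By \eqref{eq:glue}, neither is $R_I$. This contradicts the hypothesis.

So $\pi V$ has rank $m$, and at most one coordinate is light. Lemma \ref{lem:weights} now gives $6-2k-4b_1(X)\geq-2$, whence $b_1(X)=0$.
\end{proof}

\subsection{Connecting the strings by integral classes}

\begin{proposition}\label{prop:paths}
If $D$ is not split, then it is homologically toric.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:weights} and \ref{lem:light}, one of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item There is no light coordinate, $k=3$, and every weight is $3$.
\item There is one light coordinate. Every other weight is $3$, except for at most one weight equal to $5$.
\end{enumerate}

\medskip\noindent
\textbf{Step 1:} \emph{An orthogonal decomposition of $\pi u$.}

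We build a graph from half-edges, each of which carries a sign and is labeled by a vertex. There are two kinds of nodes.
\begin{itemize}[nosep]
\item Each coordinate $e$ that is not light and has $u\cdot e\neq0$ is a node. For every vertex $v$, it carries $|(u\cdot e)(v\cdot e)|$ half-edges with label $v$ and with the sign of $(u\cdot e)(v\cdot e)$.
\item Each of the $2k$ terminals is a node with one half-edge. For $v_1^*$ this has label $v_1$ and sign $-$. For $-v_\mu^*$ it has label $v_\mu$ and sign $+$.
\end{itemize}
Fix a vertex $v$. The signs with label $v$ at nodes of the first kind add up to $u\cdot v$. Those at the terminals add up to $-u\cdot v$, by the definition of $u$. So we can join the half-edges in pairs of equal label and opposite sign. We do this in any way.

For a connected component $\Gamma$ of the resulting graph, put
\[
z_\Gamma=\sum_{e\in\Gamma}(u\cdot e)\,e\in\Lambda^+,
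\]
where $e$ runs over the nodes of the first kind. These vectors are pairwise orthogonal, and their sum is $\pi u$. The signs with a given label cancel within $\Gamma$, so for every vertex $v$
\begin{equation}\label{eq:terminals}
z_\Gamma\cdot v=\sum_{\text{terminals }\tau\in\Gamma}\tau\cdot v .
\end{equation}
A node of weight $3$ has valence $2$. A node of weight $5$ has valence $2$ or $4$, because $5=4+1=1+1+1+1+1$ are the only ways to write $5$ as a sum of nonzero squares. Hence every component is a cycle or a path between two terminals, except possibly for one component with at most four terminals. As $2k\geq6$, some component has exactly two terminals.

\medskip\noindent
\textbf{Step 2:} \emph{Case \textup{(ii)} does not occur.}

In this case the vectors $y=\pi v$ form a basis of $\pi\Lambda^+\otimes\Q$. Let $y^*$ be the dual basis. By \eqref{eq:terminals}, $z_\Gamma$ is the sum of the vectors $y_1^*$ and $-y_\mu^*$ that correspond to the terminals in $\Gamma$. Two such vectors are orthogonal if they come from different chains. The two that come from the $i$-th chain have product $-1/\det(\pi V_i)<0$, by Cramer's rule. Since the $z_\Gamma$ are pairwise orthogonal, the two terminals of each chain lie in the same component.

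Take a component $\Gamma$ with exactly two terminals, and say they belong to the $i$-th chain. Then $z_\Gamma$ is the projection of $\pi u$ to $\pi V_i\otimes\Q$, and $\pi u-z_\Gamma$ is its projection to the span of the other projected chains. Both vectors lie in $\Lambda^+$.

The light coordinate pairs nontrivially with at most one chain. So $\pi$ is the identity on $V_I$, for $I=\{i\}$ or for its complement. One of the two vectors above is then $u_I$. By \eqref{eq:split}, $D$ is split, which is a contradiction.

\medskip\noindent
\textbf{Step 3:} \emph{The three paths form a triangle.}

We are now in case (i). The graph consists of three paths and possibly some cycles. By \eqref{eq:terminals}, $z_\Gamma$ is the sum of its terminals and a vector $\overline z_\Gamma$ in the line $R^\perp\otimes\Q$. Say that two distinct components \emph{share} a chain if each contains one of its terminals. By orthogonality and \eqref{eq:dualv},
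\begin{equation}\label{eq:share}
\overline z_\Gamma\cdot\overline z_{\Gamma'}=\sum_{\text{chains }i\text{ shared by }\Gamma,\Gamma'}\frac1{r_i}\qquad(\Gamma\neq\Gamma').
\end{equation}
We claim that $\overline z_\Gamma\neq0$ for every $\Gamma$. For a cycle, $\overline z_\Gamma=z_\Gamma\neq0$. For a path that shares a chain with another path, this follows from \eqref{eq:share}. For a path joining the two terminals of the $i$-th chain, $\overline z_\Gamma=0$ would give $u_i=z_\Gamma\in\Lambda^+$, and $D$ would be split.

Two nonzero vectors in a positive definite line have nonzero product. So any two components share a chain. Hence there are no cycles, and each of the three pairs of paths shares exactly one of the three chains.

Let $\Gamma_i$ be the path with no terminal on the $i$-th chain. In $z_{\Gamma_i}$, replace each terminal $v_1^*$ or $-v_\mu^*$ by the corresponding $S_1^*$ or $S_\ell^*$. By \eqref{eq:glue} the result is a class $N_i\in\Lambda$. These classes have sum $U$, and they have the required products with the spheres of $D$. They are pairwise orthogonal by \eqref{eq:share} and \eqref{eq:dualS}.
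\end{proof}

\subsection{Completing the strings to a cycle of spheres}

\begin{lemma}\label{lem:curves}
Let $D$ be homologically toric with $[\omega]\cdot\Kb<0$, and let $J$ be a compatible almost complex structure making $D$ holomorphic. Then each $N_i$ is effective. If $N_i^2=-1$, it is the class of an embedded $J$-holomorphic sphere. If $N_i^2\geq0$, it pairs nonnegatively with every $J$-holomorphic curve.
\end{lemma}

\begin{proof}
Here $[\omega]\cdot h>0$, so effective classes have nonnegative degree. Since $\chi(N_i)\geq1$ and $\delta(K-N_i)<0$, Theorem \ref{thm:SW} shows that $N_i$ is effective.

An irreducible $J$-curve $C\not\subseteq D$ has $\delta(C)>0$, and so $K\cdot C\leq\Kb\cdot C<0$. The adjunction inequality gives $C^2\geq-1$, whence $\chi(C)\geq1$. By Lemma \ref{lem:toricfacts}(2), the class of $C$ is that of an effective divisor on $X_0$. The same is true of the spheres of $D$. If $N_i^2\geq0$, then $N_i$ is nef on $X_0$, and the last claim follows.

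If $N_i^2=-1$, write $N_i$ as a sum of irreducible $J$-curves. One of them, $C$, has $N_i\cdot C<0$. On $X_0$, an effective divisor in the class $C$ must then contain the curve $N_i$. So both $C-N_i$ and $N_i-C$ are classes of effective divisors on $X_0$, and $C=N_i$. By adjunction, $C$ is an embedded sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Suppose first that $[\omega]\cdot\Kb<0$, so that $X$ is rational. The classes $N_i$ are primitive, since each has product $1$ with a sphere of $D$. By Lemma \ref{lem:curves}, Theorem \ref{thm:MO} applies to $N_1$ and $D$. It gives a sphere $C_1$ that meets $D$ transversely in two points, on end spheres of $\st_2$ and $\st_3$. A small isotopy makes these intersections orthogonal \cite[Lemma 2.3]{Gompf}. Repeat this with $N_2$ and $D\cup C_1$, and then with $N_3$ and $D\cup C_1\cup C_2$. The result is a cycle of $n+3$ spheres of total class $-K$. By Theorem \ref{thm:LMN}, $D$ is sub-toric.

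Otherwise $[\omega]\cdot h<0$, because two classes of positive square are never orthogonal. Effective classes now have degree at most $0$. So $N_i$ is not effective, and $K-N_i$ is. Therefore
\[
4K+[D]=\sum_i(K-N_i)
\]
has positive area.

Let $E$ be an exceptional class. It is not a nonnegative combination of the spheres of $D$, because $K\cdot E<0$. So $\delta(E)<0$ by Lemma \ref{lem:degree}. As $\chi(E)=1$, Lemma \ref{lem:toricfacts}(2) improves this to
\begin{equation}\label{eq:gap}
\delta(E)\leq-s .
\end{equation}

Suppose that $n\geq12$. Choose $i$ with $N_i^2=-1$. The effective class $A=K-N_i$ has $A^2=10-n\leq-2$. Represent it by $J$-curves for a generic compatible $J$, so that every irreducible curve of negative square is an exceptional sphere. By positivity of intersections, the exceptional spheres in this representative have total multiplicity at least $2$. Every other component lies in the closure of the half of the positive cone that contains $[\omega]$ and $-h$, so it has degree at most $0$. Thus $\delta(A)\leq-2s$ by \eqref{eq:gap}. But $\delta(A)=-s-r_i>-2s$. Hence $n\leq11$.

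Finally, suppose that $n\leq9$ and that an exceptional class $E$ exists. Then $K^2\geq0$ and $(K-E)^2=K\cdot(K-E)=K^2+1>0$. So $K-E$ lies in the half of the positive cone whose closure contains $K$. This gives $\delta(K-E)<0$, contrary to \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence follows from Propositions \ref{prop:onlyif} and \ref{prop:paths}. Suppose that $K_I\in\Lambda$ for a nonempty proper subset $I$. Its coefficients lie in $(-1,0]$ and are not all zero. We obtain a contradiction in each case.

(a) The manifold $X$ is rational and $\chi(K_I)=1$. So $K_I$ or $K-K_I$ is effective. Lemma \ref{lem:degree} excludes both.

(b) The map $H^2(X;\Z)\to H^2(D;\Z)=R^*$ is onto, since $H^3(X,D;\Z)\cong H_1(X\setminus D;\Z)=0$. So $R$ is primitive, and $K_I$ would have integer coefficients.

(c) By \eqref{eq:Ki}, $K_I^2$ is not an integer.

In case (a), $D$ is sub-toric by Theorem \ref{thm:sign}. In case (b), the group $R^*/R\cong(R^\perp)^*/R^\perp$ is cyclic, so the $r_i$ are pairwise coprime. Contracting the strings in $X_0$ gives a toric surface with three rays, whose pairwise determinants are the $r_i$. The primitive generators of these rays therefore span $\Z^2$, and the surface is $\CP(r_1,r_2,r_3)$.
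\end{proof}

\section{Strings of \texorpdfstring{$(-2)$}{(-2)}-spheres and the volume inequality}\label{sec:volume}

In this section $D$ satisfies the hypotheses of Theorem \ref{thm:volume}. Then $b_1(X)=0$, by Lemma \ref{lem:rational} or Lemma \ref{lem:light}. We call $D$ \emph{pairwise primitive} if any two strings span a primitive sublattice.

\subsection{A Riemann--Roch function}

Let $G=\Lambda/R$, a group of rank one, and let $t$ be the order of its torsion subgroup. Then $R^\perp$ is generated by a class of square $\Delta/t^2$, and $\Lambda$ projects onto $(R^\perp)^*$. Choose $h\in R^\perp\otimes\Q$ with
\[
h^2=1/\Delta,\qquad \Kb=-\kappa h,\qquad \kappa\geq0,
\]
and define $\delta$ by $\overline A=\delta(A)h$ as before. Then $\delta$ maps $G$ onto $t\Z$, and its fibers have $t$ elements. So for positive $N\in t\Z$, exactly $N$ elements of $G$ satisfy $-N<\delta\leq0$. The inequality \eqref{eq:volume} says that $\kappa\leq s$.

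Projection to the strings gives homomorphisms $\lambda_i\colon G\to R_i^*/R_i$. Since $\Lambda$ is unimodular, $D$ is pairwise primitive exactly when $(\lambda_i,\lambda_j)$ is onto for all $i\neq j$. For $A\in G$, let $\hchi(A)$ be the maximum of $\chi$ on the coset $A$. Then
\begin{equation}\label{eq:RR}
\hchi(A)=1+\frac{\delta(A)(\delta(A)+\kappa)}{2\Delta}+\sum_ig_i(\lambda_i(A)),
\qquad g_i(\lambda)=\max_{x\in\lambda}\tfrac12(x^2-K_i\cdot x).
\end{equation}
The function $g_i$ depends only on the string. We have $g_i(0)=0$, and hence $\hchi(0)=1$, because for $x=\sum x_jS_j\in R_i$
\[
K_i\cdot x-x^2=x_1^2+x_\ell^2+\sum(x_j-x_{j+1})^2+\sum(b_j-2)x_j(x_j+1)\geq0 .
\]

\begin{lemma}\label{lem:positive}
We have $\hchi\geq0$ on $G$. If $[\omega]\cdot\Kb<0$, then $\hchi(A)=0$ for all $A\neq0$ with $-\kappa<\delta(A)\leq0$.
\end{lemma}

\begin{proof}
Let $A\in\Lambda$, and take a spin$^c$ structure on $X$ with first Chern class $c=2A-K$. Let $P$ be the plumbing neighborhood of $D$. Let $d$ be the sum of the correction terms of the three lens spaces in $\partial P$, with the induced spin$^c$ structures.

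The manifold $-W$ is negative definite with $b_2=1$ and boundary $\partial P$. Drilling out two arcs turns this boundary into the connected sum. So \cite[Theorem 9.6]{OS1} gives $1-\overline c^{\,2}\leq4d$. On the other hand, the formula for plumbings \cite[Corollary 1.5]{OS2} gives
\[
4d=n+\max_{Z\in R}(c-\overline c+2Z)^2 .
\]
Hence $(c+2Z)^2\geq1-n$ for some $Z\in R$. By \eqref{eq:K2}, $(c+2Z)^2=8\chi(A+Z)+1-n$. This proves the first claim.

For $A$ as in the second claim, Lemma \ref{lem:degree} shows that no class in the cosets $A$ and $K-A$ is effective. So $\hchi(A)\leq0$ by Theorem \ref{thm:SW}.
\end{proof}

Suppose that $D$ is pairwise primitive. A torsion element in $\ker\lambda_1$ is represented by a class in $(R_2\oplus R_3)\otimes\Q$, so it is zero. The same holds for $\lambda_2$ and $\lambda_3$. Thus $\ker\lambda_i$ is infinite cyclic of index $r_i$. It has a generator $F_i$ with $\delta(F_i)=r_i$; in particular $t$ divides $r_i$. For a function $f$ on an abelian group, write $\nabla_\xi f(A)=f(A)-f(A-\xi)$.

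\begin{lemma}\label{lem:difference}
Suppose that $D$ is pairwise primitive and that $\hchi(A)=0$ whenever $-s<\delta(A)<0$. Put $\xi=\lambda_1(F_2)$ and $\eta=\lambda_1(F_3)$. Then
\begin{equation}\label{eq:difference}
\nabla_\xi\nabla_\eta\, g_1=\mathbf 1_{\{0\}}-1/r_1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:RR}, $\nabla_{F_2}\nabla_{F_3}\hchi=1/r_1+(\nabla_\xi\nabla_\eta g_1)\circ\lambda_1$. The set $\{-r_1<\delta\leq0\}$ is mapped bijectively by $\lambda_1$ onto $R_1^*/R_1$. So the values of $\nabla_{F_2}\nabla_{F_3}\hchi$ on this set add up to $1$. On the same set $\nabla_{F_2}\nabla_{F_3}\hchi=\hchi$, by hypothesis. Since $\hchi\geq0$ and $\hchi(0)=1$, all its other values there are zero.
\end{proof}

\begin{lemma}\label{lem:local}
For every HJ string $\st_1$, equation \eqref{eq:difference} holds if and only if $\{\xi,\eta\}=\{[S_1^*],[S_\ell^*]\}$. Moreover, the mean values $\langle g_i\rangle$ satisfy
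\begin{equation}\label{eq:mean}
1+\sum_i\langle g_i\rangle=\frac1{12}\Bigl(\Kb^2+\sum_i\frac1{r_i}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A string with fraction $r/q$ occurs in the toric minimal resolution of $\CP(r,b,c)$, where $c=q+r$ and $b=1+rc$. By Proposition \ref{prop:onlyif} and Lemma \ref{lem:positive}, Lemma \ref{lem:difference} applies to this resolution. There $F_i=N_i$, by \eqref{eq:h}. So \eqref{eq:difference} holds for $\xi=[S_1^*]$ and $\eta=[S_\ell^*]$.

In the group algebra of $R_1^*/R_1$, equation \eqref{eq:difference} reads $\Pi g_1=1-\Sigma/r$. Here $\Sigma$ is the sum of all group elements and $\Pi=1-T^\xi-T^\eta+T^{\xi+\eta}$. Since $\Pi\Sigma=0$, any two solutions satisfy $\Pi=\Pi\Pi'g_1=\Pi'$. Also $\Pi\neq0$, so $\xi$ and $\eta$ are nonzero, and the two negative terms of $\Pi$ do not cancel. They determine $\{\xi,\eta\}$.

Fourier inversion of \eqref{eq:difference}, together with $g_1(0)=0$, gives
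\[
\langle g_1\rangle=-\frac1r\sum_{\zeta^r=1,\ \zeta\neq1}\frac1{(1-\zeta)(1-\zeta^q)}=\mathbf s(q,r)-\frac14+\frac1{4r},
\]
where $\mathbf s(q,r)$ is the Dedekind sum. We use the classical formula $12\,\mathbf s(q,r)=(q+q')/r+\sum(b_j-3)$; see \cite{HZ}. With \eqref{eq:Ki} and \eqref{eq:K2} it gives $\Kb^2=3+\sum_i\bigl(12\,\mathbf s(q_i,r_i)+2/r_i\bigr)$, and \eqref{eq:mean} follows.
\end{proof}

\subsection{The inequality and its equality case}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By Proposition \ref{prop:onlyif}, it remains to show that $\kappa\leq s$, and that $\kappa=s$ implies that $D$ is homologically toric.

\medskip\noindent
\textbf{Step 1:} \emph{If $[\omega]\cdot\Kb<0$, then $\kappa\leq s$, and equality implies that $D$ is pairwise primitive.}

Order the $\kappa$ elements $B\in G$ with $-\kappa<\delta(B)\leq0$ by degree. By Lemma \ref{lem:positive}, the matrix $(\hchi(B'-B))$ is triangular with diagonal entries $1$. So the $\kappa$ functions $\hchi(\,\cdot-B)$ on $G$ are linearly independent.

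By \eqref{eq:RR} they lie in the span of $1,\delta,\delta^2$ and the pullbacks of the $s-3$ nontrivial characters of the three groups $R_i^*/R_i$. Hence $\kappa\leq s$. If equality holds, these pullbacks are nontrivial and distinct. This means that $(\lambda_i,\lambda_j)$ is onto for all $i\neq j$.

\medskip\noindent
\textbf{Step 2:} \emph{If $D$ is pairwise primitive, then $\kappa\leq s$, and equality implies that $\hchi=0$ on $\{-s<\delta<0\}$.}

Choose a random element $A\in G$ as follows. Its degree is $t(j_0+j_1+j_2+j_3+\varepsilon)$. Here $j_1,j_2,j_3$ are independent, and $j_i$ is uniform in $\{0,\dots,r_i/t-1\}$. The term $\varepsilon$ is either identically $0$, or independent and uniform in $\{0,1\}$. We make this choice, and fix the integer $j_0$, so that the degree has mean $-\kappa/2$. Given its degree, $A$ is uniform among the $t$ possibilities.

Conditionally on everything but $j_i$, the element $A$ is uniform on a set of coset representatives for $\Z F_i=\ker\lambda_i$. So each $\lambda_i(A)$ is uniformly distributed. The variance of $\delta(A)$ is at most $\sum(r_i^2-t^2)/12+t^2/4=\sum r_i^2/12$. By Lemma \ref{lem:positive}, \eqref{eq:RR} and \eqref{eq:mean},
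\[
0\leq\mathbb E\,\hchi(A)\leq\frac1{2\Delta}\Bigl(\frac{\sum r_i^2}{12}-\frac{\kappa^2}4\Bigr)+\frac{\kappa^2+\sum_{i<j}r_ir_j}{12\Delta}=\frac{s^2-\kappa^2}{24\Delta}.
\]
Thus $\kappa\leq s$. If $\kappa=s$, then $\varepsilon$ is not constant, and every element with $-s<\delta<0$ has positive probability. So $\hchi$ vanishes on all of them.

\medskip\noindent
\textbf{Step 3:} \emph{If $\kappa=s$, then $D$ is homologically toric.}

By Steps 1 and 2, Lemma \ref{lem:difference} applies to each of the three strings. By Lemma \ref{lem:local}, $\lambda_i$ sends the two elements $F_j$ with $j\neq i$ to the classes of $S_1^*$ and $S_\ell^*$, in some order. So $F_j$ has a representative $N_j\in\Lambda$ that is the sum of $r_jh$ and one such dual vector from each of the other two strings. We may choose these representatives so that each of the six ends is used once.

Then $\sum N_j=sh+\sum(S_1^*+S_\ell^*)=-K-[D]$. For $\{i,j,j'\}=\{1,2,3\}$, equation \eqref{eq:dualS} gives $N_j\cdot N_{j'}=r_jr_{j'}/\Delta-1/r_i=0$.
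\end{proof}

\section{Applications and examples}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The conditions are necessary by Proposition \ref{prop:onlyif}. For the converse, note that $b_2^+(X)=1$ in part (1) as well, by Lemma \ref{lem:rational}. If equality holds in \eqref{eq:volume}, then $D$ is homologically toric by Theorem \ref{thm:volume}. If there is no $(-2)$-string, the same follows from Theorem \ref{thm:main}. Here we use (a) in part (1). In part (2), $D$ is not split because $K_I\notin R_I$ and $R_I$ is primitive. Now apply Theorem \ref{thm:sign}.
\end{proof}

Orthogonality of the intersections in $D$ was used only to find a compatible $J$ making $D$ holomorphic, and to construct toric structures. So our homological statements, and Lemma \ref{lem:curves}, apply to strings of complex curves in a K\"ahler surface. Such strings become symplectic divisors after a small isotopy \cite[Lemma 2.3]{Gompf}.

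\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
Let $X$ be the minimal resolution of $Y$, with a K\"ahler form, and let $D$ be the exceptional divisor. Then $b_2^+(X)=1$ and $D$ is full. By Theorem \ref{thm:main}(b), $D$ is homologically toric and $r_1,r_2,r_3$ are pairwise coprime. Hence
\[
K_Y^2=s^2/\Delta>3\sum1/r_i=3e_{\mathrm{orb}}(Y).
\]
The orbifold Bogomolov--Miyaoka--Yau inequality \cite{KNS} states that $K_Y^2\leq3e_{\mathrm{orb}}(Y)$ when $K_Y$ is ample. So $-K_Y$ is ample, and $X$ is rational.

Apply Lemma \ref{lem:curves} to the complex structure of $X$. It shows that $-K_X$ is effective, and that each $N_i$ is either the class of a $(-1)$-curve or is nef with $-K_X\cdot N_i\geq2$. In the second case $|N_i|$ is base point free \cite[Theorem III.1]{Har}. A general member is smooth, and it is connected because $N_i$ is primitive. By adjunction it is rational.

So $D$ lies in an anticanonical cycle of $b_2(X)+2$ smooth rational curves. Such a cycle is a toric boundary \cite[Lemma 2.7]{Fri}. Thus $Y$ is toric, and $Y\cong\CP(r_1,r_2,r_3)$ as at the end of the proof of Theorem \ref{thm:main}.
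\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
The minimal symplectic resolution of $M/\Z_p$ (see \cite{ChenRes,JP}) has $b_2^+=1$. It contains a full union $D$ of three strings with $[\omega]\cdot\Kb>0$. For $p=13$ and $p=19$, the rotation numbers listed in \cite[Theorem 1.3]{Chen} leave the following cases, up to reversing strings.
\[
\begin{array}{c|c|c|c}
p&q_i&\text{lengths}&q_i+q_i'+2\\\hline
13&6,\ 8,\ 3&6,\ 3,\ 3&19,\ 15,\ 14\\
13&10,\ 10,\ 10&4,\ 4,\ 4&16,\ 16,\ 16\\
19&12,\ 12,\ 12&4,\ 4,\ 4&22,\ 22,\ 22
\end{array}
\]
In each case there is no $(-2)$-string, condition (c) of Theorem \ref{thm:main} holds, and $l(D)=12$. This contradicts Theorem \ref{thm:sign}.
\end{proof}

\begin{example}\label{ex:duval}
In $\CP^1\times\CP^1$, take two disjoint sections $\sigma_0,\sigma_\infty$ and three fibers. Blow up the point of the first fiber on $\sigma_0$, the point of the second on $\sigma_\infty$, and the points of the third on both sections. The sections now have square $-2$. Continue blowing up nodes of the first two fibers until the three fibers, read from $\sigma_0$ to $\sigma_\infty$, are
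\[
(-3,-1,-2,-2),\qquad(-2,-2,-2,-1,-4),\qquad(-1,-2,-1).
\]
The resulting surface has $b_2^-=10$. The sections and the fiber components of square at most $-2$ form a full divisor $D$, with strings
\[
[3,2,2,2,2]=\tfrac{11}5,\qquad[2,2,2,4]=\tfrac{13}{10},\qquad[2].
\]
The two sections and the first two reduced fibers form an anticanonical cycle, so $[\omega]\cdot\Kb<0$ for every K\"ahler form. Since $\Delta=286$ is square-free, $R$ is primitive and $H_1(X\setminus D;\Z)=0$. But $\Kb^2=14^2/286$, whereas $s=26$. So $D$ is not homologically toric. Thus neither Theorem \ref{thm:main} nor Corollary \ref{cor:algebraic} allows even one $(-2)$-string.
\end{example}

\begin{example}\label{ex:keum}
Keum \cite{Keum} constructed a fake projective plane with an automorphism of order $7$. The minimal resolution of the quotient is a minimal elliptic surface of Kodaira dimension one with $p_g=0$, and it contains three disjoint strings $[3,2,2]$. They form a full divisor with $l(D)=9$ and $(q_i+q_i'+2)/r_i=10/7$. By Theorem \ref{thm:main}(c) this divisor is homologically toric, and it is clearly not sub-toric. So the second alternative of Theorem \ref{thm:sign} cannot be removed.
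\end{example}

\end{document}
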